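\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}

\begin{document}

\title{Varying strata of quadratic differentials in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Only finitely many non-hyperelliptic components of strata of holomorphic quadratic differentials are non-varying. More generally, for $\theta<1/2$ and large genus $g$, every non-hyperelliptic component with at most $g^\theta$ simple poles contains two Teichm\"uller curves with different sums of Lyapunov exponents.
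\end{abstract}

\maketitle

\section{Introduction}

Around 2000, computer experiments of Kontsevich and Zorich indicated that, in certain strata of Abelian differentials, all Teichm\"uller curves have the same sum of Lyapunov exponents. Chen and M\"oller explained this in \cite{CM12}, and found the same phenomenon for quadratic differentials in \cite{CM14}.

Let $\nu=(\nu_1,\dots,\nu_\ell)$ consist of non-zero integers $\nu_i\ge-1$ with sum $4g-4$. The stratum $\cQ(\nu)$ parametrizes the pairs $(X,q)$, where $X$ is a compact Riemann surface of genus $g$ and $q$ is a quadratic differential on $X$, not a square, whose singularities have orders $\nu_1,\dots,\nu_\ell$. We write $p$ for the number of poles. For a Teichm\"uller curve in $\cQ(\nu)$, let $L^+$ be the sum of the $g$ largest Lyapunov exponents of the bundle with fibre $H^1(X,\mathbb R)$. A connected component of $\cQ(\nu)$ is \emph{non-varying} if all its Teichm\"uller curves have the same $L^+$, and \emph{varying} otherwise.

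Hyperelliptic components are non-varying in every genus \cite{EKZ}. The further examples in \cite{CM14} have genus at most four, and their Hodge bundles are described in \cite{CY}. This leaves the following question.

\begin{question}\label{qu}
Are there non-hyperelliptic non-varying components in arbitrarily large genus?
\end{question}

For Abelian differentials the answer is known. After the work in low genus \cite{CM12,YZ}, Chen \cite{C26} recently proved that every non-hyperelliptic component of genus at least six is varying. This does not decide the quadratic case, since in large genus the orientation double covers form proper subvarieties of the Abelian strata. Another method, used by Chen and Larson \cite{CL}, compares a hyperelliptic locus with the ambient stratum. It requires a symmetry of the signature, and also the large genus behaviour of the Siegel--Veech constant of the stratum, which for quadratic differentials is the subject of the conjectures in \cite{ADGZZ}.

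We need neither of these. A \emph{square-tiled surface} is an oriented surface obtained from $d$ unit squares by gluing their sides in pairs by translations or half-turns. It carries the quadratic differential $dz^2$, whose singularities lie at vertices. The squares form horizontal annuli of height one, which we call \emph{rows}, and we put
\[
F(S)=\sum_{\text{rows of }S}\frac1{\text{length of the row}} .
\]
This is the sum of the moduli of the horizontal cylinders of $S$. The group $\SL$ acts on the square-tiled surfaces in a given component. It preserves the number of squares and the order of the automorphism group.

\begin{theorem}[{\sc Eskin, Kontsevich \& Zorich}, {\cite[Theorems 2 and 4, Lemma 1.1]{EKZ}}]\label{thEKZ}
A square-tiled surface $S\in\cQ(\nu)$ generates a Teichm\"uller curve, and for this curve
\[
L^+=\kappa_\nu+\frac1{|\SL\cdot S|}\sum_{S'\in\SL\cdot S}F(S'),
\qquad
\kappa_\nu=\frac1{24}\sum_{i=1}^\ell\frac{\nu_i(\nu_i+4)}{\nu_i+2}.
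\]
\end{theorem}

(Theorem 4 of \cite{EKZ} is applied here to the orientation double cover. Passing to this cover doubles both $F$ and the area Siegel--Veech constant.)

Our result answers Question~\ref{qu} in the negative for holomorphic quadratic differentials, and for any fixed or moderately growing number of poles.

\begin{theorem}\label{thMain}
For every $\theta<1/2$ there is a number $g_0$ with the following property. If $g\ge g_0$ and $p\le g^\theta$, then every non-hyperelliptic component of $\cQ(\nu)$ is varying. In particular, for each $p\ge0$, only finitely many non-hyperelliptic components with $p$ poles are non-varying.
\end{theorem}

There is no condition on the number or the orders of the zeros. We do not compute $g_0$, and we do not treat strata with more poles.

The proof compares the mean of $F$ over the surfaces with the least possible number of squares to its mean over the surfaces with one more square. Both means are given by sums over characters of a symmetric group, and these sums are dominated by the two characters of degree one. The point is that the dominant term contains a logarithm which the other terms cannot cancel.

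Averaging over covers goes back to Chen \cite{C11} and was developed by Chen, M\"oller and Zagier \cite{CMZ}. Character formulas for quadratic differentials are due to Eskin and Okounkov \cite{EO} and, with Siegel--Veech weights, to Goujard and M\"oller \cite{GM}. Truncating such sums to characters of small degree is a standard device for random surfaces, see \cite{LiS,Gam,MP}.

Section~\ref{seOutline} states a quantitative form of Theorem~\ref{thMain}, and Section~\ref{seEncode} derives the character sums. Their parts are estimated in Sections~\ref{seMainTerm}--\ref{seSecondary}. Section~\ref{seUnwanted} removes the surfaces outside the given component, and Section~\ref{seEnd} finishes the proof. Section~\ref{seDiscuss} describes what remains open. The character bounds are collected in an appendix.

\section{Outline of the argument}\label{seOutline}

By Lanneau's classification \cite{Lan}, for $g\ge5$ the stratum $\cQ(\nu)$ has exactly one non-hyperelliptic component. It has at most one other component, which is hyperelliptic and occurs only if $\ell\le4$.

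A square-tiled surface in $\cQ(\nu)$ with $f$ non-singular vertices has $2g-2+\ell+f$ squares, by Euler's formula. For $f\in\{0,1\}$, let $\cS_f$ be the set of these surfaces in the non-hyperelliptic component. Let $L_f$ be the mean of $L^+$ over $\cS_f$, with weights $1/|\mathrm{Aut}\,S|$. By Theorem~\ref{thEKZ},
\begin{equation}\label{eqMean}
L_f=\kappa_\nu+\bigl(\text{weighted mean of $F$ over $\cS_f$}\bigr).
\end{equation}

\begin{theorem}\label{thQuant}
Fix $\theta<1/2$, suppose that $p\le g^\theta$, and put $d=2g-2+\ell$. For large $g$, the sets $\cS_0$ and $\cS_1$ are non-empty, and
\begin{align}
L_0&=\kappa_\nu+\frac{\pi^2}{12}+\frac{2\log d+p^2}{8d}\left(1+O\Bigl(\frac1{\sqrt{\log d}}\Bigr)\right),\label{eqL0}\\
L_1-L_0&=-\frac{4\log d+p^2}{16d^2}\left(1+O\Bigl(\frac1{\sqrt{\log d}}\Bigr)\right).\label{eqL1}
\end{align}
The implied constants depend only on $\theta$.
\end{theorem}

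A non-varying component has $L_0=L_1$, so Theorem~\ref{thMain} follows from \eqref{eqL1}.

Surfaces with $d$ squares will be counted by a sum over the partitions $\lambda$ of $n=2d$. Let $\lambda'$ be the conjugate partition, and call $n-\max(\lambda_1,\lambda_1')$ the \emph{depth} of $\lambda$. With a cut-off $J$ that depends only on $\theta$, there are four things to control.
\begin{itemize}
\item The \emph{main term} comes from depth $0$. It is evaluated exactly, and it produces the logarithm in \eqref{eqL1}.
\item The \emph{secondary terms} have depth between $1$ and $J$. They can be much larger than \eqref{eqL1}, but most of their contribution is the same for $f=0$ and $f=1$. They produce the term $p^2$.
\item The \emph{remainder} comes from depth greater than $J$, and it is negligible.
\item The \emph{unwanted surfaces} are those which are disconnected, carry the square of an Abelian differential, or lie in a hyperelliptic component. The last two kinds are exponentially rare. Removing the first kind cancels a secondary term of order $1/d$.
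\end{itemize}

We may assume that $1/3<\theta<1/2$. Let $c_k$ be the number of $k$-cycles of a permutation $\sigma\in S_n$, where $n=2d$. We write $p=c_1$ and $f=c_2$, which will agree with the notation above. Given a constant $B$, we call $\sigma$ \emph{admissible} if
\[
f\le1,\qquad p\le Bn^\theta,\qquad \operatorname{sgn}\sigma=(-1)^d .
\]
Statements about admissible permutations are made for every fixed $B$ and all sufficiently large $n$. Implied constants, and constants denoted by $C$, depend only on $\theta$ and $B$. We put
\[
\eta=\frac{(1+p)^2}{n},\qquad\text{so that}\qquad \frac1n\le\eta\le Cn^{2\theta-1}.
\]
Finally, $(x)_i=x(x-1)\cdots(x-i+1)$.

\section{Encoding the surfaces}\label{seEncode}

In this section surfaces may be disconnected. A \emph{frame} is a square together with a choice of which horizontal side is its top. A surface with $d$ squares has $n=2d$ frames. Let $\alpha$ exchange the two frames of each square. Let $\beta$ exchange two frames whose right sides are glued, and let $\gamma$ exchange two frames whose top sides are glued. These are \emph{matchings}, that is, involutions without fixed points. Conversely, every triple of matchings defines a square-tiled surface, and isomorphism of surfaces corresponds to simultaneous conjugation.

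The permutation $\alpha\beta$ moves a frame one step to the right. Thus a row of length $w$ gives two $w$-cycles of $\alpha\beta$, and $F$ is a class function of $\alpha\beta$. The permutation $\gamma\alpha\beta$ turns a frame through the angle $\pi$ about its upper right corner. Thus its $k$-cycles correspond to the vertices of cone angle $k\pi$, where $dz^2$ has order $k-2$.

Let $\cT(\sigma)$ be the set of triples of matchings with $\gamma\alpha\beta=\sigma$, and put $N(\sigma)=|\cT(\sigma)|$. This number depends only on the cycle type of $\sigma$, and it vanishes unless $\operatorname{sgn}\sigma=(-1)^d$. A surface $S$ with the prescribed cone angles occurs $z_\sigma/|\mathrm{Aut}\,S|$ times in $\cT(\sigma)$, where $z_\sigma$ is the order of the centralizer of $\sigma$. So the weighted mean in \eqref{eqMean} is an ordinary mean over triples.

Let $\E_d$ denote expectation over two independent uniform matchings $\alpha,\beta\in S_{2d}$. Inside $\E_d$, class functions are evaluated at $\alpha\beta$. Put
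\[
\omega_d=4^{-d}\binom{2d}{d},\qquad K_n=2^{d+1}d!\,\omega_d^2,\qquad
\psi_\lambda=\frac{\chi^\lambda(2^d)\,\chi^\lambda(\sigma)}{\dim\lambda},
\]
where $\chi^\lambda(2^d)$ is the value of the irreducible character $\chi^\lambda$ at a matching. We recall that $\frac12d^{-1/2}\le\omega_d\le d^{-1/2}$ for $d\ge1$.

\begin{lemma}\label{leFrobenius}
For every $\sigma\in S_n$ and every class function $\Phi$,
\begin{equation}\label{eqFrobenius}
\frac1{K_n}\sum_{\cT(\sigma)}\Phi(\alpha\beta)=\frac12\sum_{\lambda\vdash n}\psi_\lambda\,\E_d[\Phi\chi^\lambda].
\end{equation}
If $\operatorname{sgn}\sigma=(-1)^d$, then the terms for $\lambda$ and $\lambda'$ are equal.
\end{lemma}

\begin{proof}
The indicator of $\gamma\alpha\beta=\sigma$ is $\frac1{n!}\sum_\lambda\dim\lambda\cdot\chi^\lambda(\gamma\alpha\beta\sigma^{-1})$. The mean of $\gamma$ and the mean of $\Phi(\alpha\beta)\,\alpha\beta$ are central in the group algebra. In the representation $\lambda$ they act by $\chi^\lambda(2^d)/\dim\lambda$ and $\E_d[\Phi\chi^\lambda]/\dim\lambda$. There are $2^dd!\,\omega_d$ matchings, and $(2^dd!\,\omega_d)^3/n!=K_n/2$. This gives \eqref{eqFrobenius}. The last claim holds because $\alpha\beta$ is even and a matching has sign $(-1)^d$.
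\end{proof}

\section{Evaluating the main term}\label{seMainTerm}

Let $m_w$ be the number of rows of length $w$ defined by $\alpha$ and $\beta$, so that $F=\sum_w m_w/w$. A vector $\mathbf m=(m_1,m_2,\dots)$ with $\|\mathbf m\|:=\sum_w wm_w=d$ has probability
\[
\frac1{\omega_d}\prod_w\frac1{(2w)^{m_w}m_w!},
\]
see \cite[Section VII.2]{Mac}. Shifting the summation index, we obtain, for $\|\mathbf i\|\le d$ and any function $\Phi$,
\begin{equation}\label{eqMoments}
\E_d\Bigl[\Phi(\mathbf m)\prod_w(m_w)_{i_w}\Bigr]
=\frac{\omega_{d-\|\mathbf i\|}}{\omega_d}\prod_w(2w)^{-i_w}\cdot\E_{d-\|\mathbf i\|}\bigl[\Phi(\mathbf m+\mathbf i)\bigr].
\end{equation}
In particular, the main term for $\Phi=F$ is
\begin{equation}\label{eqM}
M_d:=\E_d[F]=\sum_{w=1}^d\frac{\omega_{d-w}}{2w^2\,\omega_d}.
\end{equation}

\begin{lemma}\label{leMain}
We have $M_1=1$ and, for $d\ge2$,
\begin{equation}\label{eqMdiff}
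M_d-M_{d-1}=-\frac1{d(2d-1)}\sum_{i=2}^{d-1}\frac1{2i-1}=-\frac{\log d}{4d^2}+O(d^{-2}).
\end{equation}
Consequently $M_d\le1$, and $M_d=\dfrac{\pi^2}{12}+\dfrac{\log d}{4d}+O(d^{-1})$.
\end{lemma}

\begin{proof}
Put $\omega_{-1}=0$. The relation $\omega_{i-1}=\frac{2i}{2i-1}\omega_i$ gives, for $1\le w\le d$,
\[
\frac{\omega_{d-w}}{\omega_d}-\frac{\omega_{d-1-w}}{\omega_{d-1}}=-\frac{w}{d(2d-2w-1)}\cdot\frac{\omega_{d-w}}{\omega_d}.
\]
Since $[z^i]\sqrt{1-z}=-\omega_i/(2i-1)$, it follows that
\[
M_d-M_{d-1}=\frac1{2d\,\omega_d}\,[z^d]\sqrt{1-z}\,\log\frac1{1-z}.
\]
The coefficient on the right is the derivative of $[z^d](1-z)^{-s}=s(s+1)\cdots(s+d-1)/d!$ at $s=-1/2$. It equals $-\frac{\omega_d}{2d-1}\sum_{i=0}^{d-1}\frac2{2i-1}$. The terms $i=0$ and $i=1$ cancel, and \eqref{eqMdiff} follows.

In \eqref{eqM}, the terms with $w\le d/2$ are $O(w^{-2})$, and the others add up to $O(d^{-1/2})$. Hence $M_d\to\sum_w1/(2w^2)=\pi^2/12$. Summing \eqref{eqMdiff} from $d+1$ to $\infty$ proves the last claim.
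\end{proof}

\section{Bounding the remainder}\label{seRemainder}

We apply Lemma~\ref{leFrobenius} with $\Phi=1$ and $\Phi=F-M_d$, and we write
\[
Z(\sigma)=\frac{N(\sigma)}{K_n},\qquad D(\sigma)=\frac1{K_n}\sum_{\cT(\sigma)}(F-M_d).
\]

\begin{lemma}\label{leRemainder}
If $J$ is large enough in terms of $\theta$, then, for admissible $\sigma$, the partitions of depth greater than $J$ contribute $O(n^{-3})$ to each of $Z(\sigma)$ and $D(\sigma)$.
\end{lemma}

\begin{proof}
By the Fomin--Lulov bound \eqref{eqFL},
\begin{equation}\label{eqEchi}
0\le\E_d[\chi^\lambda]=\frac{\chi^\lambda(2^d)^2}{\dim\lambda}\le n .
\end{equation}
By \eqref{eqMoments},
\[
\E_d[F\chi^\lambda]=\sum_{w=1}^d\frac{\omega_{d-w}}{2w^2\omega_d}\,\E_{d-w}\bigl[\chi^\lambda(\alpha\beta\text{ with two extra $w$-cycles})\bigr].
\]
A diagram with at most $n$ cells has at most $n$ rim hooks. So two applications of the Murnaghan--Nakayama rule write the last expectation as a signed sum of at most $n^2$ expectations of irreducible characters of $S_{n-2w}$. Hence $|\E_d[F\chi^\lambda]|\le n^3M_d\le n^3$.

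By \eqref{eqFL} and Lemma~\ref{leChar2}, we have $|\psi_\lambda|\le Cn^{1/2}(\dim\lambda)^{-s}$ with $s=(1-2\theta)/4$. By \eqref{eqLiS}, the contribution in question is therefore $O(n^{4-sJ})$. Any $J\ge7/s$ will do.
\end{proof}

\section{Expanding the secondary terms}\label{seSecondary}

Only a few of the secondary terms need to be computed. To identify them, we use the variables $u=1/n$, $p$, $f$, and $x_k=c_k/n$ for $k\ge3$. Let $\cR$ be the real polynomial algebra spanned by the monomials
\begin{equation}\label{eqMonomial}
u^mp^af^b\,x_{k_1}\cdots x_{k_e}\qquad\text{with}\qquad a+2b+e\le2m .
\end{equation}
At an admissible $\sigma$, such a monomial is at most $\eta^m$. The only one with $m=0$ is $1$.

Put $\xi=uf$ and $\zeta=up^2$. The monomials \eqref{eqMonomial} with $a+2b=2m$ are exactly the monomials in $\xi$ and $\zeta$, and those with $a+2b<2m$ span an ideal. Hence the monomials other than $1,\xi,\zeta,\xi\zeta$ span an ideal $\cI$, and
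\[
\cR/\cI=\mathbb R[\xi,\zeta]/(\xi^2,\zeta^2).
\]
The next lemma explains why $\cI$ can be ignored.

\begin{lemma}\label{leIdeal}
Let $\sigma_0\in S_n$ be admissible with $f=0$, and let $\sigma_1\in S_{n+2}$ arise from it by adding a $2$-cycle. For fixed $R\in\cI$,
\[
R(\sigma_0)=O\Bigl(\eta^2+\frac{1+p}n\Bigr),\qquad
R(\sigma_1)-R(\sigma_0)=O\Bigl(\frac{\eta^2}{n}+\frac{1+p}{n^2}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is a monomial \eqref{eqMonomial}. If $b=0$, then either $m\ge2$, or $m=1$ and $a\le1$. This gives the first bound. The second follows because $R(\sigma_1)=(n/(n+2))^{m+e}R(\sigma_0)$.

If $b\ge1$, then $R(\sigma_0)=0$ and $0\le R(\sigma_1)\le p^an^{-m}$, where $a\le2m-2$. Since $R$ is neither $\xi$ nor $\xi\zeta$, either $m\ge3$, or $m=2$ and $a\le1$. The second bound holds in both cases.
\end{proof}

For a function $A$ on admissible permutations and $r\in\cR/\cI$, we write $A\approx r$ if there is a fixed $R\in\cR$ with image $r$ such that
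\[
A(\sigma)=R(\sigma)+O(\eta\,n^{-2}\log n).
\]
This error term absorbs $O(n^{-3})$. We shall use three rules.
\begin{enumerate}
\item[(i)] The relation $\approx$ respects sums and products, since every element of $\cR$ is bounded.
\item[(ii)] If $A\approx1$, then $1/A\approx1$. Indeed, $R-1=O(\eta)$, and a fixed power of $\eta$ is $O(n^{-3})$. So the geometric series for $1/R$ can be truncated.
\item[(iii)] Fix a partition $\rho$ with $r_k$ parts equal to $k$. Let $\sigma-\rho$ be obtained by deleting cycles of these lengths from $\sigma$. For $R\in\cR$ there is $R'\in R+\cI$ with $R(\sigma-\rho)=R'(\sigma)+O(n^{-3})$. To see this, substitute
\[
u\mapsto\frac u{1-|\rho|u},\qquad p\mapsto p-r_1,\qquad f\mapsto f-r_2,\qquad x_k\mapsto\frac{x_k-r_ku}{1-|\rho|u},
\]
and expand. All the new monomials satisfy $a+2b+e<2m$.
\end{enumerate}

\begin{prop}\label{prAll}
We have $Z\approx1+\xi$ and $D\approx\xi+\frac14\zeta+\frac12\xi\zeta$.
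\end{prop}

\begin{proof}
By Lemmas~\ref{leFrobenius} and \ref{leRemainder}, it suffices to sum $\psi_\lambda\E_d[\Phi\chi^\lambda]$ over $\lambda=(n-j,\mu)$, where $\mu\vdash j\le J$. We may take $J\ge4$. We write $X_\mu$ and $\Psi_\mu$ for $\chi^\lambda$ and $\psi_\lambda$.

Let $t_1,t_2,\dots$ be the power sum symmetric functions, $s_\mu$ the Schur functions, and $\langle\,,\rangle$ the Hall inner product. For $n\ge2j$, the value of $X_\mu$ at a permutation with cycle counts $c_k$ is the character polynomial
\begin{equation}\label{eqCharPoly}
X_\mu=\Bigl\langle s_\mu,\ \prod_{k\ge1}(1+t_k)^{c_k}e^{-t_k/k}\Bigr\rangle .
\end{equation}
This classical formula follows by expanding the Jacobi--Trudi determinant along its first row, see \cite[Section I.7]{Mac}. If $c_k$ is given weight $k$, then $X_\mu$ is a polynomial of weight $j$. Its part of top weight is $\sum_{\rho\vdash j}\chi^\mu(\rho)\prod_kc_k^{r_k}/r_k!$.

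We first expand $\Psi_\mu$. As a polynomial in $n$, the value $X_\mu(2^d)$ has degree at most $j/2$, while $X_\mu(1^n)$ has leading term $n^j\dim\mu/j!$. Their quotient is therefore a power series in $u$ of order at least $j/2$. A monomial $p^af^bc_{k_1}\cdots c_{k_e}$ of $X_\mu(\sigma)$, with all $k_i\ge3$, satisfies $a+2b+3e\le j$. After substituting $c_k=x_k/u$, it contributes to $\Psi_\mu$ monomials with $m\ge j/2-e$. These belong to $\cR$, and they have $m\ge1$ if $j\ge1$. Thus $\Psi_\mu=O(\eta)$ for $j\ge1$.

A monomial outside $\cI$ can only arise if $e=0$ and $a+2b=j=2m$, with $j\in\{0,2,4\}$. Reading off the leading coefficients, we find $\Psi_\emptyset=1$ and
\[
\Psi_\mu\approx\xi+\tfrac12\chi^\mu(2)\,\zeta\quad(j=2),\qquad
\Psi_\mu\approx\frac{3\chi^\mu(2,2)\,\chi^\mu(2,1,1)}{2\dim\mu}\,\xi\zeta\quad(j=4),
\]
and $\Psi_\mu\approx0$ in all other cases. The character tables of $S_2$ and $S_4$ now give, coefficient by coefficient,
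\begin{equation}\label{eqG}
\sum_\mu\Psi_\mu s_\mu\approx G:=1+\xi t_1^2+\tfrac12\zeta t_2+\xi\zeta\bigl(\tfrac12t_2t_1^2+t_4\bigr).
\end{equation}

We turn to the expectations. The permutation $\alpha\beta$ has $2m_w$ cycles of length $w$, and
\[
\prod_w(1+t_w)^{2m_w}=\sum_{\mathbf i}\prod_w(m_w)_{i_w}\frac{(2t_w+t_w^2)^{i_w}}{i_w!}.
\]
We insert this in \eqref{eqCharPoly}, where only $\|\mathbf i\|\le j$ matters, and apply \eqref{eqMoments}. The factor $\omega_{d-\|\mathbf i\|}/\omega_d$ is a power series in $u$ with constant term $1$. For $\Phi=F-M_d$, the last factor in \eqref{eqMoments} is
\[
\sum_w\frac{i_w}w+M_{d-\|\mathbf i\|}-M_d=\sum_w\frac{i_w}w+O(n^{-2}\log n),
\]
by Lemma~\ref{leMain}. This error is absent for $j=0$. For $j\ge1$ it is multiplied by $\Psi_\mu=O(\eta)$, so it is permitted by the relation $\approx$. Summing over $\mathbf i$ and $\mu$, we obtain
\[
Z\approx\langle G,\Omega\rangle,\qquad D\approx\langle G,\Omega\Theta\rangle,
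\qquad\text{where}\quad
\Omega=\exp\sum_w\frac{t_w^2}{2w},\quad\Theta=\sum_w\frac{2t_w+t_w^2}{2w^2}.
\]
The five elements $1,\ t_1^2,\ t_2,\ t_2t_1^2,\ t_4$ have inner products $1,1,0,0,0$ with $\Omega$, and $0,1,\frac12,\frac12,\frac14$ with $\Omega\Theta$. Together with \eqref{eqG}, this proves the proposition.
\end{proof}

\section{Bounding the unwanted surfaces}\label{seUnwanted}

We first show that almost every surface is connected apart from a bounded number of squares.

\begin{lemma}\label{leGiant}
If $J$ is large enough in terms of $\theta$, then, for admissible $\sigma$, all but $O(n^{-4}K_n)$ triples in $\cT(\sigma)$ have a connected component with at least $d-J$ squares.
\end{lemma}

\begin{proof}
Suppose that a surface has no such component. Then some union of components has $j$ squares, where $J<j\le d/2$. Indeed, if the largest component has more than $J$ squares, take it or its complement. Otherwise, collect components until their total size first exceeds $J$.

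The frames of this union form a $\sigma$-invariant set $A$ of size $2j$. So it suffices to bound the sum over $J<j\le d/2$ of
\[
U_j=\frac1{K_n}\sum_{A}N(\sigma|_A)\,N(\sigma|_{A^c}),
\]
where $A$ runs over all such sets.

If $N(\sigma|_{A^c})\ne0$, then $\sigma|_{A^c}$ is admissible with $2B$ in place of $B$. Hence $N(\sigma|_{A^c})\le CK_{n-2j}$ by Proposition~\ref{prAll}. Suppose that $A$ contains $a$ fixed points of $\sigma$. We apply \eqref{eqFrobenius} to $\sigma|_A$, and use \eqref{eqEchi}, \eqref{eqFL} and Lemma~\ref{leChar1} with $t=1/2$. Since $2j$ has $e^{O(\sqrt j)}$ partitions, this gives
\[
N(\sigma|_A)\le K_{2j}\,e^{C\sqrt j}\,(2j)^{a/2}.
\]

Put $y=j/(d-j)\le1$ and $H=y^{-j}(1+y)^d$. By Stirling's formula,
\[
\frac{K_{2j}K_{n-2j}}{K_n}=2\binom dj^{-1}\Bigl(\frac{\omega_j\omega_{d-j}}{\omega_d}\Bigr)^2\le\frac{C\sqrt j}{H}.
\]
The permutation $\sigma$ has at most $2d/3$ cycles of length at least three, and $A$ contains at most $(2j-a)/3$ of them. So the number of choices of $A$, for given $a$, is at most
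\[
2\binom pa\,y^{-(2j-a)/3}(1+y)^{2d/3}=2\binom pa\,y^{a/3}H^{2/3}.
\]
Altogether,
\begin{equation}\label{eqUj}
U_j\le e^{C\sqrt j}\,H^{-1/3}\sum_{a\le2j}\binom pa(2j)^{a/2}y^{a/3}.
\end{equation}

If $j\ge\sqrt n$, we use $H\ge2^j$, and we bound the sum by $(1+n)^p=e^{o(j)}$. This gives $U_j\le e^{-j/5}$. If $j<\sqrt n$, we use $H^{-1}\le y^j$ and $y\le4j/n$. Then \eqref{eqUj} gives
\[
U_j\le e^{C\sqrt j}\sum_{a\le2j}\frac{(3j)^a}{a!}\Bigl(\frac p{\sqrt n}\Bigr)^a\,y^{(2j-a)/6}\le(Cn^{-\varepsilon})^{2j},
\qquad\varepsilon=\min\Bigl(\frac12-\theta,\frac1{12}\Bigr).
\]
The lemma follows for any $J\ge2/\varepsilon$.
\end{proof}

Let $Z^\circ$ and $D^\circ$ be defined like $Z$ and $D$, but using only the connected surfaces.

\begin{prop}\label{prConnected}
We have $Z^\circ\approx1$ and $D^\circ\approx\frac14\zeta+\frac14\xi\zeta$.
\end{prop}

\begin{proof}
For a partition $\rho$ of even size, with $r_k$ parts equal to $k$, put
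\[
W_\rho=N(\rho)\,\frac{K_{n-|\rho|}}{K_n}\prod_k\binom{c_k}{r_k}.
\]
If $N(\rho)\ne0$, let $F_\rho$ be the mean of $F$ over the triples counted by $N(\rho)$. We sort the triples in Lemma~\ref{leGiant} by the cycle type $\rho$ of $\sigma$ outside the large component. Since $0\le F\le d$, this gives
\begin{align}
Z^\circ(\sigma)&=Z(\sigma)-\sum_\rho W_\rho Z^\circ(\sigma-\rho)+O(n^{-4}),\label{eqRecZ}\\
D^\circ(\sigma)&=D(\sigma)-\sum_\rho W_\rho\Bigl(D^\circ(\sigma-\rho)+\bigl(F_\rho+M_{d-|\rho|/2}-M_d\bigr)Z^\circ(\sigma-\rho)\Bigr)+O(n^{-3}).\label{eqRecD}
\end{align}
The sums run over the $\rho$ with $0<|\rho|\le2J$ and $W_\rho\ne0$. For these $\rho$, the permutation $\sigma-\rho$ is admissible with $2B$ in place of $B$.

We have $K_{n-2}/K_n=n/(n-1)^2$. So $K_{n-|\rho|}/K_n$ is a power series in $u$ with leading term $u^{|\rho|/2}$. Exactly as for $\Psi_\mu$, the expansion of $W_\rho$ consists of monomials \eqref{eqMonomial} with $m\ge1$, and hence $W_\rho=O(\eta)$. A monomial outside $\cI$ can occur only if $\rho$ is $(2)$, $(1,1)$ or $(2,1,1)$. In the last two cases $N(\rho)=0$, because the sign is wrong. The first case is the torus with one square, for which $N(\rho)=1$ and $F_\rho=1$. Thus $W_{(2)}\approx\xi$, and $W_\rho\approx0$ for all other $\rho$.

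We now iterate \eqref{eqRecZ}, starting from the bound $0\le Z^\circ\le Z=O(1)$. Suppose that
\[
Z^\circ=R+O(\eta^i+\eta n^{-2}\log n),
\]
where $R\in\cR$ has image $r$. By Proposition~\ref{prAll} and rule (iii), equation \eqref{eqRecZ} gives the same statement with $i+1$ in place of $i$ and with $1+\xi-\xi r$ in place of $r$. Starting from $r=0$, the image equals $1$ from the second step on. After a bounded number of steps $\eta^i=O(n^{-3})$, and so $Z^\circ\approx1$.

We treat \eqref{eqRecD} in the same way, starting from $D^\circ=O(n)$. The terms containing $M_{d-|\rho|/2}-M_d$ are $O(\eta n^{-2}\log n)$. Each step gains a factor $\eta$ and replaces $r$ by
\[
\xi+\tfrac14\zeta+\tfrac12\xi\zeta-\xi(r+1).
\]
Starting from $r=0$, this equals $\frac14\zeta+\frac14\xi\zeta$ from the second step on.
\end{proof}

\begin{lemma}\label{leRare}
Let $\sigma$ be admissible. Only $O(2^{-d/3}K_n)$ triples in $\cT(\sigma)$ define a connected surface whose differential is a square or which lies in a hyperelliptic component.
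\end{lemma}

\begin{proof}
We note that $K_n\ge2^dd!/(2d)$.

Suppose that $dz^2$ is the square of a global one-form. The sign of this form splits the frames into two classes $U$ and $V$ of size $d$, which are exchanged by $\alpha$, $\beta$, $\gamma$ and $\sigma$. All cycles of $\sigma$ then have even length. So there are at most $d/2+1$ cycles, and at most $2^{d/2+1}$ possible splittings.

Fix a splitting. The matching $\gamma$ is determined by the permutation $\tau=(\gamma\sigma)|_U$. Since $\gamma\sigma=\alpha\beta$, the bijection $\alpha\colon U\to V$ conjugates $\tau$ to $(\gamma\sigma)^{-1}|_V$. This leaves at most $z_\tau$ choices for $\alpha$, after which $\beta$ is determined. The sum of $z_\tau$ over $S_d$ is $d!$ times the number of partitions of $d$. Hence there are at most $2^{d/2}d!\,e^{C\sqrt d}$ such triples.

A surface $(X,q)$ in a hyperelliptic component has an involution which preserves $q$ and whose quotient is a sphere. This involution permutes the singularities, so it preserves the tiling. If we cut each square into four, it acts freely on the small squares, and the quotient is a planar map with $2d$ quadrilateral faces. The surface is determined by this map, by the set of branch vertices, and by the set of horizontal edges. By Tutte's enumeration of planar maps \cite{Tut}, there are at most $C^d$ possibilities. In this case $\sigma$ has at most five cycles, so each surface accounts for at most $z_\sigma\le5!\,n^5$ triples. The total is negligible compared with $2^{-d/3}K_n$.
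\end{proof}

\section{Completing the proof}\label{seEnd}

\begin{proof}[Proof of Theorem~\ref{thQuant}]
Let $n=2d=4g-4+2\ell$. Let $\sigma_0\in S_n$ have cycle lengths $\nu_1+2,\dots,\nu_\ell+2$, and let $\sigma_1\in S_{n+2}$ have one additional $2$-cycle. The sign of $\sigma_f$ is $(-1)^{\ell+f}=(-1)^{d+f}$, and $p\le g^\theta\le n^\theta$. So both permutations are admissible.

By Proposition~\ref{prConnected}, there are $(1+o(1))K_{n+2f}$ connected triples in $\cT(\sigma_f)$. The mean of $F$ over them is $M_{d+f}+D^\circ(\sigma_f)/Z^\circ(\sigma_f)$. By Lemma~\ref{leRare} and Lanneau's classification, all but an exponentially small proportion of them define surfaces in $\cS_f$. In particular, $\cS_f$ is non-empty. Since $0\le F\le d+1$, discarding the other triples changes the mean by $O(n^{-3})$.

By \eqref{eqMean}, Proposition~\ref{prConnected} and rules (i) and (ii), there is therefore a polynomial $R\in\cI$, independent of $\nu$ and of $f$, such that
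\begin{equation}\label{eqFinal}
L_f=\kappa_\nu+M_{d+f}+\frac{p^2}{4(n+2f)}\Bigl(1+\frac f{n+2f}\Bigr)+R(\sigma_f)+O\Bigl(\frac{\eta\log n}{n^2}\Bigr).
\end{equation}
We subtract the two cases, using Lemmas~\ref{leMain} and \ref{leIdeal} and the expansion
\[
\frac1{n+2}+\frac1{(n+2)^2}-\frac1n=-\frac1{n^2}+O(n^{-3}).
\]
The result is
\[
n^2(L_1-L_0)=-\log d-\frac{p^2}4+O\Bigl(1+p+\eta(1+p)^2+\eta\log n\Bigr).
\]
By the inequality of arithmetic and geometric means, $1+p=O\bigl((\log d+p^2)/\sqrt{\log d}\bigr)$. The other two error terms obey the same bound, because $\eta=O(n^{2\theta-1})$. This proves \eqref{eqL1}. Formula \eqref{eqL0} follows in the same way from the case $f=0$ of \eqref{eqFinal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
For large $g$ we have $L_1<L_0$. So some surface in $\cS_1$ generates a Teichm\"uller curve with a smaller value of $L^+$ than some surface in $\cS_0$. The last assertion follows because there are only finitely many components with given $g$ and $p$.
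\end{proof}

\section{Discussion}\label{seDiscuss}

There is a second sum of exponents $L^-$, attached to the anti-invariant cohomology of the orientation double cover. By \cite[Theorem 2]{EKZ}, the difference $L^--L^+$ depends only on $\nu$. Hence Theorem~\ref{thMain} also holds for $L^-$.

The area Siegel--Veech constant equals $\frac3{\pi^2}(L^+-\kappa_\nu)$. By \eqref{eqL0}, its mean over $\cS_0$ tends to $1/4$. This is the limit conjectured in \cite{ADGZZ} for the strata themselves, but our argument does not prove that conjecture.

Two things separate Theorem~\ref{thMain} from a full classification. The first is an explicit value of $g_0$. This would require explicit forms of \eqref{eqLaS} and \eqref{eqLiS}, and the value would be large, since the main term wins only by a logarithm. The second is the range of many poles. Components which are spheres with four poles have weight $W_{(1,1,1,1)}$ of order $p^4/n^2$, so the iteration in Proposition~\ref{prConnected} breaks down when $p$ is of order $\sqrt n$. We expect that $L_1<L_0$ remains true in large genus as long as $p/g$ is small, but we have no proof. For fixed genus and $p\to\infty$ a different method is needed, and in genus one there are infinitely many non-varying strata \cite{CM14}.

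\appendix
\section{Auxiliary character bounds}

We use three known estimates. Fomin and Lulov \cite{FL} proved that, for $\lambda\vdash n=2d$,
\begin{equation}\label{eqFL}
\chi^\lambda(2^d)^2\le\omega_d^{-1}\dim\lambda\le n\dim\lambda .
\end{equation}
Larsen and Shalev \cite{LaS} proved that $|\chi(\tau)|\le\chi(1)^{1/m+o(1)}$ for all irreducible characters $\chi$ of $S_n$ and all $\tau$ without cycles of length less than $m$, where $m$ is fixed and $n\to\infty$. Since $\theta>1/3$, it follows that, in every symmetric group,
\begin{equation}\label{eqLaS}
|\chi^\lambda(\tau)|\le C(\dim\lambda)^\theta\qquad\text{if $\tau$ has no cycles of length $1$ or $2$.}
\end{equation}
Finally, by Liebeck and Shalev \cite[Proposition 2.5]{LiS} (see also \cite[Proposition 4.2]{Gam}), for fixed $s>0$ and $J\ge1$,
\begin{equation}\label{eqLiS}
\sum_{\lambda\vdash n,\ \text{depth}\,\ge J}(\dim\lambda)^{-s}=O(n^{-sJ}).
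\end{equation}
The next two lemmas extend \eqref{eqLaS} to permutations with short cycles.

\begin{lemma}\label{leChar1}
Let $\sigma\in S_n$ be arbitrary, and put $P=c_1+2c_2$. For $\theta\le t\le1$,
\[
|\chi^\lambda(\sigma)|\le Cn^{(1-t)P}(\dim\lambda)^t .
\]
\end{lemma}

\begin{proof}
Let $T$ run over the ways of removing $P$ corner cells from $\lambda$ one after another, and let $\lambda_T$ be the diagram that remains. We restrict $\chi^\lambda$ to $S_{n-P}\times S_P$, where the second factor contains the short cycles of $\sigma$. Each skew character of $S_P$ is bounded by its degree. Hence \eqref{eqLaS} gives
\begin{equation}\label{eqBranch}
|\chi^\lambda(\sigma)|\le C\sum_T(\dim\lambda_T)^\theta\le C\sum_T(\dim\lambda_T)^t .
\end{equation}
There are at most $n^P$ choices of $T$, and $\sum_T\dim\lambda_T=\dim\lambda$. H\"older's inequality completes the proof.
\end{proof}

\begin{lemma}\label{leChar2}
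If $\sigma$ is admissible, then $|\chi^\lambda(\sigma)|\le C(\dim\lambda)^{(1+2\theta)/4}$ for all $\lambda\vdash n$.
\end{lemma}

\begin{proof}
It suffices to prove the bound $C(\dim\lambda)^{\theta+o(1)}$. We may assume that $\lambda_1\ge\lambda_1'$, so that $\lambda_1\ge\sqrt n$. Write $\lambda=(n-j,\mu)$. For any diagram of this form with $j\le n/2$,
\begin{equation}\label{eqDim}
\binom{n-j}j\dim\mu\le\dim\lambda\le\binom nj\dim\mu .
\end{equation}
The upper bound is clear. For the lower bound, count the standard tableaux whose first row begins with $1,\dots,j$.

Suppose first that $j\ge\sqrt n$. Apply \eqref{eqDim} to a subdiagram consisting of the first row and $i=\lfloor\sqrt n/2\rfloor$ further cells. This gives $\dim\lambda\ge\binom{\lambda_1}i\ge2^i$. Since $P=O(n^\theta)$, we have $n^P=(\dim\lambda)^{o(1)}$, and Lemma~\ref{leChar1} with $t=\theta$ suffices.

Suppose now that $j<\sqrt n$. Consider those $T$ in \eqref{eqBranch} which remove exactly $a$ cells from below the first row. There are at most $\binom Pa(j)_a$ of them. By \eqref{eqDim} and the branching rule for $\mu$, the sum of $\dim\lambda_T$ over these $T$ is at most
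\[
\binom Pa\binom n{j-a}\dim\mu\le\binom Pa(j)_a\Bigl(\frac2n\Bigr)^a\binom nj\dim\mu .
\]
We apply H\"older's inequality for each $a$, and use $\binom Pa(j)_a\le\binom jaP^a$. This yields
\[
\sum_T(\dim\lambda_T)^\theta\le\Bigl(1+P\Bigl(\frac2n\Bigr)^{\theta}\Bigr)^j\left(\binom nj\dim\mu\right)^\theta\le C^j(\dim\lambda)^\theta,
\]
where the last step uses $\binom nj\le2^j\binom{n-j}j$ and \eqref{eqDim}. Finally, \eqref{eqDim} gives $\dim\lambda\ge(\sqrt n-1)^j$, so that $C^j=(\dim\lambda)^{o(1)}$.
\end{proof}

\end{document}
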